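\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\Avg}{\mathsf{Avg}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\sat}{\mathsf{sat}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
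\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Exp}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\Yes}{\textsc{Yes}}
\newcommand{\No}{\textsc{No}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Almost-Optimal Quantum Algorithms for Gap Edit Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{$(k,K)$-gap edit distance} problem, an algorithm has query access to two strings of length $n$. It must tell the \Yes{} case, where their edit distance is at most $k$, from the \No{} case, where it exceeds $K$. A quantum algorithm needs $\Omega(\sqrt{n/K})$ queries for this task, just as it does for Hamming distance. The known quantum algorithm for subpolynomial gaps, by Kociumaka, Nogler, and Wellnitz [STOC 2024], makes $n^{1/2+o(1)}$ queries, a bound that does not decrease with~$K$.

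We show that the lower bound is essentially tight for all thresholds. Whenever the gap $K/k$ exceeds a certain subpolynomial function of $n$, the problem can be solved in quantum \emph{time} $n^{o(1)}\sqrt{n/K}$. For every polynomial gap $K/k\ge n^{\Omega(1)}$, its quantum query complexity is $\widetilde\Theta(\sqrt{n/K})$. Consequently, the edit distance $D$ of two arbitrary strings can be approximated within a factor of $n^{o(1)}$ in quantum time $n^{o(1)}\sqrt{n/(D+1)}$. Classical algorithms need $n^{1/2-o(1)}$ queries for such an approximation, so the speedup is superquadratic for $D\ge n^{1/2+\Omega(1)}$ and superpolynomial for $D=n^{1-o(1)}$.

Our main tool is a quantum label attached to a \emph{pair} of strings. It barely moves when either string is slightly edited, yet the labels of $(A,B)$ and $(B,C)$ are far apart whenever $A$ is far from~$B$. To make the labels insensitive to shifts, we show that comparing a string with a few of its own shifts suffices to expose every small shift that changes it significantly.
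\end{abstract}

\section{Introduction}

The \emph{edit distance} $\ED(X,Y)$ is the smallest number of character insertions, deletions, and substitutions that turn a string $X$ into a string $Y$. Dynamic programming computes it in quadratic time, and a polynomially faster algorithm would refute the Strong Exponential Time Hypothesis~\cite{BI18}. Approximation is much cheaper: a polylogarithmic factor takes time $n^{1+\eps}$~\cite{AKO10}, and a recent preprint gives a factor of $1+\eps$ in time $n^{1+o(1)}$~\cite{OAI26}. Algorithms that inspect only a small part of the input are usually studied through the following promise problem.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\begin{problem}[Gap Edit Distance]\label{pr:gap}\ \\
\textbf{Input:} Query access to strings $X,Y\in\Sigma^n$, and integer thresholds $0\le k<K<n$.\\
\textbf{Output:} \Yes{} if $\ED(X,Y)\le k$, \No{} if $\ED(X,Y)>K$, and either answer otherwise.
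\end{problem}
\end{minipage}}
\medskip

The classical study of Problem~\ref{pr:gap} began with Batu et al.~\cite{BEK03}; see \cite{GKKS22,BCFN22,BCFK24} for later developments. For a subpolynomial gap $K=k^{1+o(1)}$, Bringmann, Cassis, Fischer, and Kociumaka~\cite{BCFK24} achieve time $\Oh(n/k+k^{2+o(1)})$, whereas $(n/k+\sqrt n)/n^{o(1)}$ queries are necessary~\cite{BEK03,AN10}. The first term of this lower bound is the price of finding a mismatch, and it arises already for Hamming distance. The second is the price of discovering how the strings are shifted against each other.

A quantum algorithm can use Grover search to reduce the first price quadratically, but no further.

\begin{fact}[Folklore]\label{fct:lb}
Every quantum algorithm solving Problem~\ref{pr:gap} with probability at least $2/3$ makes $\Omega(\sqrt{n/K})$ queries, even on binary strings.
\end{fact}

The known upper bounds are far from Fact~\ref{fct:lb}. Gibney, Jin, Kociumaka, and Thankachan~\cite{GJKT24} compute $D=\ED(X,Y)$ exactly with $\Ot(\sqrt{n+nD})$ queries and in $\Ot(\sqrt{n+nD}+D^2)$ time, where $\Ot(\cdot)$ hides $\polylog n$ factors. Kociumaka, Nogler, and Wellnitz removed the dependence on $D$ from the query bound by adapting the classical gap algorithm of~\cite{GKKS22}.

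\begin{theorem}[\cite{KNW24}]\label{thm:previous}
Edit distance can be approximated within a factor of $n^{o(1)}$ using $n^{1/2+o(1)}$ quantum queries.
\end{theorem}

Theorem~\ref{thm:previous} matches Fact~\ref{fct:lb} only for $K=n^{o(1)}$. Polynomial gaps between the bounds persist even on restricted inputs, where better approximation factors are available. Le Gall and Seddighin~\cite{LS22} handle strings without repeated characters in time $\Ot(\sqrt n)$. Arunachalam, Chen, and Gilani~\cite{ACG26} handle strings randomly perturbed at a constant rate with $\Ot(n/D+n^{2/3}/D^{1/3})$ queries, which is never below $n^{1/3}$. It is therefore natural to ask:

\begin{quote}\itshape
Do insertions and deletions make the gap problem polynomially harder for a quantum algorithm than substitutions alone?
\end{quote}

Our first result shows that they do not, for any polynomial gap and at any threshold.

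\begin{theorem}\label{thm:query}
For every constant $\alpha>0$, Problem~\ref{pr:gap} with $K\ge kn^{\alpha}$ can be solved (with probability at least $2/3$) using $\Ot(\sqrt{n/K})$ quantum queries.
\end{theorem}

Unknown shifts are a well-known source of quantum algorithms that make few queries but run slowly~\cite{EH00}. Moreover, Theorem~\ref{thm:query} needs a larger gap than Theorem~\ref{thm:previous}. This raises a second question:

\begin{quote}\itshape
Can the bound of Fact~\ref{fct:lb} be attained in running time, and with a subpolynomial gap?
\end{quote}

Our main theorem achieves both at once. The algorithm needs no quantum random-access memory beyond the input oracles.

\begin{theorem}\label{thm:time}
There is a function $g(n)=n^{\Oh(1/\log\log n)}$ such that Problem~\ref{pr:gap} with $K\ge k\cdot g(n)$ can be solved (with probability at least $2/3$) in quantum time $g(n)\sqrt{n/K}$.
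\end{theorem}

\begin{corollary}\label{cor:approx}
There is a quantum algorithm that, with probability at least $2/3$, approximates $D=\ED(X,Y)$ within a factor of $n^{o(1)}$ and halts in time $n^{o(1)}\sqrt{n/(D+1)}$.
\end{corollary}

\begin{corollary}\label{cor:kc}
For every constant $c>1$ and all thresholds $1\le k<K<n$ with $K\ge k^c$, the quantum time and query complexities of Problem~\ref{pr:gap} are $n^{1/2\pm o(1)}/\sqrt K$.
\end{corollary}

Table~\ref{tab:results} summarizes the bounds. The $\sqrt n$ term of the classical lower bound has no quantum counterpart at these gaps. In particular, for $k=n^{1-o(1)}$, Theorem~\ref{thm:time} gives time $n^{o(1)}$ on worst-case inputs, whereas classical algorithms need $n^{1/2-o(1)}$ queries.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Source & Model & Gap & Complexity\\
\midrule
\cite{BCFK24} & classical & $k^{o(1)}$ & time $\Oh(n/k+k^{2+o(1)})$\\
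\cite{BEK03,AN10} & classical & $k^{o(1)}$ & at least $(n/k+\sqrt n)/n^{o(1)}$ queries\\
\cite{GJKT24} & quantum & exact & $\Ot(\sqrt{nk})$ queries, time $\Ot(\sqrt{nk}+k^2)$\\
\cite{KNW24} & quantum & $n^{o(1)}$ & $n^{1/2+o(1)}$ queries\\
Fact~\ref{fct:lb} & quantum & any & $\Omega(\sqrt{n/K})$ queries\\
\midrule
Theorem~\ref{thm:query} & quantum & $n^{\alpha}$ & $\Ot(\sqrt{n/K})$ queries\\
Theorem~\ref{thm:time} & quantum & $n^{o(1)}$ & time $n^{o(1)}\sqrt{n/K}$\\
\bottomrule
\end{tabular}
\caption{Bounds for Problem~\ref{pr:gap} on arbitrary strings, for $k\ge1$.}\label{tab:results}
\end{table}

\paragraph*{Related Work on Hidden Shifts}
Large quantum speedups are known when the two inputs are related by a \emph{single} unknown shift. Ettinger and H\o yer~\cite{EH00} recover such a shift with logarithmically many queries, and Kuperberg~\cite{Kup05} does so in time subpolynomial in the input length. Harrow, Lin, and Montanaro~\cite{HLM17} test equivalence under any permutation group with a number of queries logarithmic in its order. Montanaro~\cite{Mon17} obtains a superpolynomial speedup for pattern matching on random strings, which \cite{ACG26} extends to perturbed strings. A superpolynomial speedup for noisy hidden shift has also just been announced~\cite{NHS26}; we neither use that work nor compare with it in detail. In Problem~\ref{pr:gap}, the shift may change $k$ times along the strings, so there are exponentially many candidate alignments. The strings may also be nearly periodic at many scales.

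\paragraph*{Open Questions}
\begin{itemize}
\item Our algorithm does not reach constant or polylogarithmic gaps. Do $n^{o(1)}\sqrt{n/K}$ queries suffice for them?
\item The loss in our recursion is doubly exponential in its depth. A singly exponential loss would improve $g(n)$ to $2^{\Oh(\sqrt{\log n\log\log n})}$.
\item Corollary~\ref{cor:kc} is tight up to $n^{o(1)}$ factors, and Theorem~\ref{thm:query} makes its query bound tight up to logarithmic factors when $k\ge n^{\Omega(1)}$. Does the latter hold for all $k$ and every $c>1$?
\end{itemize}

\paragraph*{Paper Organization}
Section~\ref{sec:overview} outlines the proof, and Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:metrics} replaces edit distance by a hierarchy of simpler distances. Section~\ref{sec:cyclic} develops two quantum subroutines. Sections~\ref{sec:avg} and~\ref{sec:shift} carry labels up the hierarchy, and Section~\ref{sec:main} derives the algorithms. Section~\ref{sec:lb} proves Fact~\ref{fct:lb}.

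\section{Technical Overview}\label{sec:overview}

We treat strings as cyclic and write $T$ for the shift by one position. Distances are normalized to lie in $[0,1]$, so the budget for a threshold $\eps$ is roughly $1/\sqrt\eps$.

\subsection{Averaging and Shifting}
Start with the distance that compares only the characters at position $0$, and alternate two operations. \emph{Averaging} takes the mean of the current distance over a window of about $L$ positions. \emph{Shifting} additionally allows either string to be moved by one position at a price of $1/L$. If $L$ grows by a factor of $b\approx n^{1/H}$ per round, then $H$ rounds approximate edit distance within a factor of $2^{\Oh(H)}b$. This is a translation-invariant variant of the tree distance of Andoni, Krauthgamer, and Onak~\cite{AKO10}; see also~\cite{OR07}.

Amplitude amplification deals with averaging. The obstacle is shifting: about $b$ essentially different shifts matter in each round. Searching through them costs $\sqrt b$ recursive calls, which multiplies to a polynomial overhead. Hidden-shift techniques can examine all $b$ shifts with few calls, but a procedure that merely compares two windows is of no use to them. They need each window to carry a \emph{label}.

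\subsection{Labels for Pairs of Strings}
One would like a quantum fingerprint $\phi(A)$ that is nearly the same for close strings and clearly different for far ones. For the smallest threshold, however, it would have to separate all neighbors in the hypercube, which is as expensive as computing parity. We therefore label \emph{pairs}, and we ask only for the following:
\[
\text{if $A$ is far from $B$, then $\phi(A,B)$ is far from $\phi(B,C)$ for every $C$.}
\]
This is the property behind the deterministic coin tossing of Cole and Vishkin~\cite{CV86}. Their label is the first position $i$ with $A[i]\ne B[i]$ together with $A[i]$, and Grover search finds it within our budget. Taking $C=B$ shows that the property suffices for the gap problem.

We also need \emph{stability}: small changes to $A$ and $B$ must barely move $\phi(A,B)$. The averaging step (Section~\ref{sec:avg}) achieves this by forming a superposition over the positions at which the strings look different, each accompanied by its label from the previous round. Dyadic thresholds, as in the level sets of Indyk and Woodruff~\cite{IW05}, keep the cost at about $1/\sqrt\eps$. The resulting label $V$ is \emph{covariant}: shifting both strings by $x$ steps approximately applies a known unitary $U^x$ to it.

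\subsection{Removing the Shifts}
The shifting step (Section~\ref{sec:shift}) must make the label insensitive to two independent shifts, one of $A$ and one of $B$. Write $A^x$ for $A$ shifted by $x$ steps of a suitable grid.

\paragraph*{A Few Witnesses for All Shifts}
We first build a covariant \emph{frame} $\Theta(A)$ such that $U^x$ visibly moves $\Theta(A)$ whenever $A^x$ is far from $A$. Let $W$ be a covariant label with a finer threshold. If $A^y$ is far from $A$, then $W(A,A^y)$ exposes the shift $y$, because
\[U^yW(A,A^y)\approx W(A^y,A^{2y}),\quad\text{which is far from}\quad W(A,A^y).\]
We repeatedly sample a shift $y$ that is not yet exposed and add $W(A,A^y)$ to the frame. The sampled shifts that really change $A$ turn out to have distinct subset sums, so there are only logarithmically many of them. On the other hand, as long as some such shift remains unexposed, each sample changes $A$ with constant probability. Hence polylogarithmically many samples suffice. We draw them from a distribution that depends smoothly on $A$, which makes the frame stable.

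That one small family of witnesses can serve all shifts is known in other forms. Vishkin's deterministic samples~\cite{Vis91} do this for exact matching. Jin and Kociumaka~\cite{JK25} select few positions that capture many mismatches of every shift, and they eliminate candidate shifts by repeatedly sampling witnesses. In~\cite{KNW24}, logarithmically many alignments describe all approximate occurrences of a pattern. Here the witnesses are shifts, and they must be selected with few queries and consistently for nearby strings.

\paragraph*{Fixing the Relative Shift}
Next, we look for $x$ with $\Theta(A)\approx U^x\Theta(B)$. All such $x$ give nearly the same string $B^x$, hence nearly the same state $V(A,B^x)$. We can therefore prepare that state and then \emph{erase} $x$. Combining it with $\Theta(A)$ yields a state $\Psi(A,B)$ that ignores small shifts of $B$ and is covariant under small shifts of $A$. If no suitable $x$ exists, the frames alone separate $\Psi(A,B)$ from $\Psi(B,C)$.

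\paragraph*{Removing the Common Shift}
Finally, we replace $\Psi$ by, essentially, the normalized vector $\sum_x(U^x\Psi)^{\otimes t}$. Such orbit superpositions were used recursively by Friedl et al.~\cite{FIMSS14} for group actions on mutually orthogonal states. Our states $U^x\Psi$ may overlap arbitrarily. We prepare the sum from polylogarithmically many copies of $\Psi$ by coherently choosing $t$ copies whose frequencies add up to zero. Subset sums of frequencies play a similar role for the dihedral hidden subgroup problem~\cite{Reg04,BCD06}. The choice takes $\poly(b)$ gates but no recursive calls, so this overhead is paid once rather than compounded over the $H$ rounds.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Generic Notation}
We write $[i\dd j]$, $[i\dd j)$, and $(i\dd j]$ for integer intervals, and $\log$ for the binary logarithm. An element $x\in\ZZ_N$ is identified with its representative in $(-N/2\dd N/2]$. Then $|x+y|\le|x|+|y|$ holds in $\ZZ_N$. A \emph{pseudometric} is a metric that may vanish on distinct points.

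\subparagraph*{Strings}
The alphabet size is bounded by a fixed polynomial in $n$. We use three standard properties of edit distance. It is subadditive under concatenation. It does not change when a common suffix is appended. For strings of equal length, $\ED(X[i\dd j),Y[i\dd j))\le\ED(X,Y)$, by monotonicity of the dynamic-programming table along diagonals~\cite{Ukk85}.

\subparagraph*{Quantum Circuits}
A query to $X$ maps $\ket{i,z}$ to $\ket{i,z\mathbin{\mathrm{xor}}X[i]}$. Time is the number of queries and one- and two-qubit gates; all our circuits are uniform. A circuit \emph{prepares} the state of \emph{all} its qubits that results from the all-zero input. It prepares $v$ \emph{within} $\eta$ if that state is at Euclidean distance at most $\eta$ from $v$. Qubits in state $\ket0$ are omitted from the notation. A \emph{use} of a circuit is one application of it or its inverse, possibly controlled, plus $\Oh(1)$ gates for each of its qubits. We write $v\oplus v'$ for $\ket0v+\ket1v'$, and similarly for three summands. A scalar summand $c$ stands for $c\ket{0\cdots0}$.

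Every vector that we aim to prepare is real. A circuit preparing $\psi$ can be converted, with constant overhead, into one preparing $\operatorname{Re}\psi\oplus\operatorname{Im}\psi$, and this preserves the distance to every real target. We apply this conversion tacitly, so \emph{all prepared states are real}.

We also use the following standard fact. Suppose that a distribution $\pi$ on $N$ elements can be computed from the contents of a register in classical time $\tau$. Then $\sum_x\sqrt{\pi(x)}\ket x$ can be prepared within $\eta$, controlled on that register, with $\poly(N\tau/\eta)$ gates.

\begin{lemma}[Uncomputation]\label{lem:uncompute}
Suppose that measuring a register at the end of a circuit $R$ yields a value $y$, and that a second circuit, controlled on $y$, prepares $\psi_y$. Let $\psi$ be a unit vector with $\Pr[\|\psi_y-\psi\|>\eta]\le\eta^2$. Then $\psi$ can be prepared within $3\eta$ with two uses of $R$ and one use of the second circuit.
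\end{lemma}
\begin{proof}
Run $R$ without measuring, and then run the second circuit. The result is within $\sqrt{\eta^2+4\eta^2}$ of $R\ket0\otimes\psi$. Now apply $R^{-1}$.
\end{proof}

\begin{lemma}[Normalization]\label{lem:normalize}
Suppose that a circuit prepares $v\oplus v'$, and that $\|v\|\ge p$ for a known $p>0$. Then $v/\|v\|$ can be prepared within $\eta$ with $p^{-1}\poly(\eta^{-1}\log(2/p))$ uses of the circuit and further gates.
\end{lemma}
\begin{proof}
We combine amplitude estimation and amplification~\cite{BHMT02}. Using an extra qubit, scale $v$ by $\eta$, and write $\eta\|v\|=\sin\vartheta$. Amplitude estimation finds $\vartheta$ up to an additive error $\zeta$ with $\Oh(1/\zeta)$ uses and success probability at least $8/\pi^2$. Taking $\zeta=\eta^2p$ and a median of repetitions, we obtain, with probability $1-\eta^2$, an integer $j=\Oh(1/(\eta p))$ such that $(2j+1)\vartheta=\pi/2\pm\Oh(\eta)$. After $j$ amplification rounds, $v/\|v\|$ has amplitude $\sin((2j+1)\vartheta)$, so the error is $\Oh(\eta)$. Apply Lemma~\ref{lem:uncompute} and rescale $\eta$.
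\end{proof}

\section{Combinatorial Lemmas}\label{sec:metrics}

From now on, $M$ is the smallest power of two with $M\ge n$, and $\Omega=\Sigma^{\ZZ_M}$ is the set of cyclic strings of length $M$. The shift $T$ is given by $(TA)[i]=A[i+1]$. For $A,B\in\Omega$, we write $\ED(A,B)$ for $\ED(A[0\dd M),B[0\dd M))$.

For $L\in[1\dd M]$, let $w_L$ be the distribution on $\ZZ_M$ with $w_L(i)$ proportional to $2^{-|i|/L}$. The normalizing sum lies between $L/2$ and $1+2L/\ln2\le4L$. Hence
\begin{equation}\label{eq:weights}
w_L(i)\le\tfrac2L\ \text{ for all }i,\qquad w_L(i)\ge\tfrac1{8L}\ \text{ for }|i|\le L,\qquad \textstyle\sum_i w_L(i)\,|i|=\Oh(L).
\end{equation}

\begin{definition}
For a pseudometric $\rho$ on $\Omega$, let
\[(\Avg_L\rho)(A,B)\coloneqq\sum_{i\in\ZZ_M}w_L(i)\,\rho(T^iA,T^iB).\]
For a pseudometric $d$, let $\Sh_Ld$ be the shortest-path distance in the following undirected graph on~$\Omega$. Every two strings $A,B$ are joined by an edge of length $d(A,B)$, and every $A$ is joined to $TA$ by a \emph{shift edge} of length $1/L$.
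\end{definition}

\begin{lemma}\label{lem:basic}
Let $d=\Avg_L\rho$ and $\rho'=\Sh_Ld$. For all $A,B\in\Omega$:
\begin{enumerate}
\item[(a)] $d(T^sA,T^sB)\le2^{|s|/L}d(A,B)$ for every integer $s$.
\item[(b)] $\rho'(A,B)\le d(A,T^sB)+|s|/L$ for every integer $s$.
\item[(c)] If $\rho'(A,B)\le\delta\le1$, then $d(T^sA,B)\le2\delta$ for some integer $s$ with $|s|\le\delta L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $w_L(i-s)\le2^{|s|/L}w_L(i)$, and (b) is immediate. For (c), take a shortest path $A=Z_0,\ldots,Z_m=B$. Let $s_j$ be the net shift along the shift edges after $Z_j$, so that $|s_j|\le\delta L\le L$ and $s_m=0$. The sequence $(T^{s_j}Z_j)_j$ is constant across shift edges. By (a), across any other edge it moves in $d$ by at most twice the length of that edge. Thus $d(T^{s_0}A,B)\le2\delta$.
\end{proof}

Fix an integer $H\ge1$, and let $b=2^{\lceil(\log M)/H\rceil}\le4n^{1/H}$. For $h\in[0\dd H]$, let $L_h=\min(b^h,M)$, so that $L_0=1$ and $L_H=M$. Define
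\[\rho_0(A,B)\coloneqq\mathbf 1\bigl[A[0]\ne B[0]\bigr],\qquad d_h\coloneqq\Avg_{L_h}\rho_{h-1},\qquad\rho_h\coloneqq\Sh_{L_h}d_h.\]
All these pseudometrics are bounded by $1$, and they satisfy
\begin{equation}\label{eq:step}
\rho_h(A,TA)\le1/L_h,\qquad d_h(A,TA)\le1/L_{h-1}\le b/L_h.
\end{equation}

\begin{lemma}\label{lem:distortion}
For all $A,B\in\Omega$, we have $16^{-H}\ED(A,B)\le M\rho_H(A,B)\le\Oh(Hb)\cdot\ED(A,B)$.
\end{lemma}
\begin{proof}
For the first inequality, define pseudometrics $e_h(A,B)=\ED(A[0\dd L_h),B[0\dd L_h))/L_h$. We show $e_h\le16^h\rho_h$ by induction, starting from $e_0=\rho_0$.

View $A$ and $B$ as periodic sequences indexed by $\ZZ$. For every $o\in[0\dd L_{h-1})$, the interval $[0\dd L_h)$ is covered by the consecutive blocks of length $L_{h-1}$ that start at $jL_{h-1}-o$ for $j\in[0\dd L_h/L_{h-1}]$. Apply monotonicity and subadditivity of edit distance, and average over $o$. This gives
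\[L_h\,e_h(A,B)\le\sum_{i\in(-L_{h-1}\dd L_h]}e_{h-1}(T^iA,T^iB).\]
Each residue modulo $M$ occurs at most twice in this sum, and it has $w_{L_h}$-weight at least $1/(8L_h)$ by~\eqref{eq:weights}. Hence $e_h\le16\Avg_{L_h}e_{h-1}\le16^hd_h$. Moreover, $e_h(A,TA)\le2/L_h$. The triangle inequality for $e_h$ along a shortest path now yields $e_h\le16^h\rho_h$.

For the second inequality, fix an alignment of $A$ and $B$ of cost $k=\ED(A,B)$. For $i\in[0\dd M)$, let $s(i)$ be the number of deletions minus the number of insertions made before $B[i]$ is produced. Then $|s(i)|\le k$, and $B[i]=A[i+s(i)]$ holds for all but at most $k$ positions $i$. The running difference starts and ends at zero, so $\sum_{i\in\ZZ_M}|s(i+1)-s(i)|\le k$. Consequently, $\sum_{i\in\ZZ_M}|s(i+j)-s(i)|\le|j|k$ for every $j$.

Let $f_h(i)=\rho_h(T^{i+s(i)}A,T^iB)$ and $F_h=\sum_if_h(i)$, so that $F_0\le k$. From $\rho_h\le d_h$ and \eqref{eq:step}, we get
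\[f_h(i)\le\sum_jw_{L_h}(j)\Bigl(f_{h-1}(i+j)+\frac{|s(i+j)-s(i)|}{L_{h-1}}\Bigr).\]
Summing over $i$ and using \eqref{eq:weights} gives $F_h\le F_{h-1}+\Oh(bk)$. Finally, by \eqref{eq:weights} and \eqref{eq:step},
\[M\rho_H(A,B)\le2\sum_i\rho_{H-1}(T^iA,T^iB)\le2F_{H-1}+\frac{2Mk}{L_{H-1}}=\Oh(Hbk).\qedhere\]
\end{proof}

\section{Quantum Subroutines for Cyclic Shifts}\label{sec:cyclic}

In this section, $N\ge2$ is a power of two, $\omega=e^{2\pi\mathrm i/N}$, and $U$ is a permutation of basis states with $U^N=I$. An eigenvector of $U$ with eigenvalue $\omega^\xi$ has \emph{frequency} $\xi\in\ZZ_N$. Phase estimation computes the frequency exactly and reversibly with one application of $\sum_x\ket x\bra x\otimes U^x$, which we count as a use of~$U$. For unit vectors $\psi$ and $\psi'$, let
\[\dist(\psi,\psi')\coloneqq\min_{x\in\ZZ_N}\|\psi-U^x\psi'\|.\]

The first subroutine is the measurement of Ettinger and H\o yer~\cite{EH00}, applied to arbitrary states.

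\begin{lemma}[All shifts at once]\label{lem:allshifts}
Given circuits preparing $\psi$ and $\psi'$, one can estimate all $N$ numbers $\|\psi-U^x\psi'\|$ up to an additive error $\eta$, with overall failure probability at most $\eta^2$. This takes $\poly(\eta^{-1}\log N)$ uses of the circuits and of $U$, and $\poly(N/\eta)$ further gates.
\end{lemma}
\begin{proof}
Prepare $(\ket0\psi+\ket1\psi')/\sqrt2$. Measure the frequency $\xi$ of the second register. Measure a Pauli observable $\mathsf O\in\{\mathsf X,\mathsf Y\}$ on the first, obtaining $z=\pm1$. For every $x$, the variable $z\omega^{x\xi}$ has modulus~$1$, and its mean is the expectation of $\mathsf O\otimes U^x$. Since $\mathsf X+\mathrm i\mathsf Y=2\ket0\bra1$, the mean for $\mathsf X$ plus $\mathrm i$ times the mean for $\mathsf Y$ equals $\ip\psi{U^x\psi'}$. By Hoeffding's inequality and a union bound, $\Oh(\eta^{-4}\log(N/\eta))$ samples determine all these inner products up to $\eta^2/2$. It remains to use $\|\psi-U^x\psi'\|^2=2-2\ip\psi{U^x\psi'}$.
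\end{proof}

The second subroutine forgets the position of a state within its orbit.

\begin{lemma}[Symmetrization]\label{lem:sym}
For every integer $t\ge1$, there is a map $\Sym_t$ from real unit vectors to real unit vectors with the following properties, where $D=\dist(\psi,\psi')$.
\begin{enumerate}
\item[(a)] $0\le\ip{\Sym_t\psi}{\Sym_t\psi'}\le Ne^{-tD^2/8}$.
\item[(b)] $\|\Sym_t\psi-\Sym_t\psi'\|^2\le tD$.
\item[(c)] Given a circuit preparing $\psi$, one can prepare $\Sym_t\psi$ within $\eta\in(0,1)$. This takes $\poly(t\eta^{-1}\log N)$ uses of the circuit and of $U$, and $\poly(Nt/\eta)$ further gates.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi_+=(\sqrt3\oplus\psi)/2$, where $U$ fixes the first summand. Then
\[\kappa_{\psi\psi'}(x)\coloneqq\ip{\psi_+}{U^x\psi'_+}=\tfrac14\bigl(3+\ip\psi{U^x\psi'}\bigr)=1-\tfrac18\|\psi-U^x\psi'\|^2\in[\tfrac12,1].\]
The operator $\Pi=\frac1N\sum_x(U^x)^{\otimes t}$ projects onto the states whose $t$ frequencies sum to zero. Let $\Sym_t\psi$ be $\Pi\psi_+^{\otimes t}$ scaled to unit length. With $Z_{\psi\psi'}=\sum_x\kappa_{\psi\psi'}(x)^t$, we have
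\[\ip{\Sym_t\psi}{\Sym_t\psi'}=Z_{\psi\psi'}\big/\sqrt{Z_{\psi\psi}Z_{\psi'\psi'}}.\]
The term $x=0$ shows that $Z_{\psi\psi},Z_{\psi'\psi'}\ge1$, and (a) follows.

For (b), note that $\Sym_t(U^x\psi')=\Sym_t\psi'$, so we may assume $\|\psi-\psi'\|=D$. Then $\kappa_{\psi\psi}(x)$ and $\kappa_{\psi'\psi'}(x)$ are both at most $\kappa_{\psi\psi'}(x)+D/4\le e^{D/2}\kappa_{\psi\psi'}(x)$. Hence the inner product is at least $e^{-tD/2}\ge1-tD/2$.

\paragraph*{Proof of (c)}
Let $m=\poly(t\eta^{-1}\log N)$ be a sufficiently large power of two. Prepare the tensor product $\Gamma$ of $tm$ copies of $\psi_+$, indexed by $(r,i)\in[1\dd t]\times[1\dd m]$. For $\mathbf i\in[1\dd m]^t$, let $\Pi^{\mathbf i}$ be $\Pi$ acting on the copies $(1,i_1),\ldots,(t,i_t)$. Write $\kappa=\kappa_{\psi\psi}$ and $z=\|\Pi\psi_+^{\otimes t}\|^2=\frac1N\sum_x\kappa(x)^t$, and consider the unit vector
\[\Xi=(zm^t)^{-1/2}\sum_{\mathbf i}\ket{\mathbf i}\,\Pi^{\mathbf i}\Gamma.\]
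Suppose that, controlled on $\mathbf i$, we swap copy $(r,i_r)$ with copy $(r,1)$ for each $r$. This turns $\Xi$ into the tensor product of a uniform superposition over $\mathbf i$, the state $\Sym_t\psi$, and $t(m-1)$ copies of $\psi_+$. The first and last factors can be uncomputed exactly. It therefore suffices to prepare $\Xi$ within $\eta$.

Decompose $\Gamma=\sum_{\boldsymbol\xi}\Gamma_{\boldsymbol\xi}$ according to the frequencies $\boldsymbol\xi=(\xi_{r,i})$ of all copies. Let $f(\boldsymbol\xi)$ be the fraction of tuples $\mathbf i$ with $\sum_r\xi_{r,i_r}=0$, and let $I_{\boldsymbol\xi}$ be the uniform superposition over these tuples (or $\ket0$ if there are none). Then
\[\Xi=\sum_{\boldsymbol\xi}\sqrt{f(\boldsymbol\xi)/z}\;I_{\boldsymbol\xi}\otimes\Gamma_{\boldsymbol\xi}.\]
We prepare $\Xi'=\sum_{\boldsymbol\xi}I_{\boldsymbol\xi}\otimes\Gamma_{\boldsymbol\xi}$ instead: compute $\boldsymbol\xi$, prepare $I_{\boldsymbol\xi}$, and uncompute $\boldsymbol\xi$. A dynamic program counts, for each $r$ and each residue, the choices of $i_r,\ldots,i_t$ whose frequencies sum to that residue. These counts give the distribution of each $i_r$ conditioned on the earlier indices. Thus $I_{\boldsymbol\xi}$ can be prepared within $\eta/2$, one index at a time, with $\poly(Nt/\eta)$ gates.

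It remains to bound $\ip\Xi{\Xi'}=\Exp\sqrt{f(\boldsymbol\xi)/z}$, where $\boldsymbol\xi$ has probability $\|\Gamma_{\boldsymbol\xi}\|^2$. Under this distribution, the $\xi_{r,i}$ are independent and satisfy $\Exp\,\omega^{x\xi_{r,i}}=\kappa(x)$. By orthogonality of characters,
\[f(\boldsymbol\xi)=\frac1N\sum_x\prod_{r=1}^t\hat\kappa_r(x),\qquad\text{where}\quad\hat\kappa_r(x)=\frac1m\sum_{i=1}^m\omega^{x\xi_{r,i}}.\]
By Hoeffding's inequality, with probability at least $1-\eta^2/100$, we have $|\hat\kappa_r(x)-\kappa(x)|\le\eta^2/(100t)$ for all $r$ and $x$. Since $\kappa(x)\ge1/2$, each product then differs from $\kappa(x)^t$ by at most $\kappa(x)^t\eta^2/25$, so $f(\boldsymbol\xi)\ge(1-\eta^2/25)z$. Hence $\ip\Xi{\Xi'}\ge1-\eta^2/20$, which gives $\|\Xi-\Xi'\|\le\eta/2$.
\end{proof}

\section{Labelings and the Averaging Step}\label{sec:avg}

We assume that $M$ exceeds a sufficiently large constant. A circuit has \emph{cost} $Q$ if it makes at most $Q$ queries and has at most $b^{c_0}Q$ gates and qubits. Here $c_0$ is an absolute constant fixed in Section~\ref{sec:shift}. A query to $T^sA$, with $s$ held in a register, takes one query to $A$ and $\polylog M$ gates.

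\begin{definition}[Labelings]\label{def:label}
Let $\rho$ be a pseudometric on $\Omega$. An \emph{$(\eps,\lambda)$-labeling} for $\rho$ with \emph{radius}~$\delta$ is a circuit that, given oracles for any $A,B\in\Omega$, prepares a state $\phi(A,B)$ with the following properties.
\begin{description}
\item[Stability.] If $\rho(A,A')\le\delta$ and $\rho(B,B')\le\delta$, then $\|\phi(A,B)-\phi(A',B')\|\le1/\lambda$.
\item[Separation.] If $\rho(A,B)\ge\eps$, then $|\ip{\phi(A,B)}{\phi(B,C)}|\le1/2$ for every $C\in\Omega$.
\end{description}
The labeling is \emph{$L$-covariant} if it also has the following property.
\begin{description}
\item[Covariance.] There is a permutation $P$ of basis states such that $\|\phi(T^sA,T^sB)-P^s\phi(A,B)\|\le1/\lambda$ for all $A,B$ and all $|s|\le L/\lambda^3$. Moreover, $P^M=I$, and $\sum_s\ket s\bra s\otimes P^s$ takes $\poly(\lambda)$ gates and no queries.
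\end{description}
We call $\rho$ \emph{$a$-good} if, for every $\eps\in(0,1]$ and every integer $\lambda\ge\log(M/\eps)$, it has an $(\eps,\lambda)$-labeling with radius $\eps\lambda^{-a}$ and cost $\lambda^a/\sqrt\eps$.
\end{definition}

Since $\lambda\ge\log M$, the parameter $\lambda$ is larger than any absolute constant appearing below. The constants in $\Oh(\cdot)$ and $\poly(\cdot)$ never depend on $a$ or $H$.

\begin{lemma}[Averaging step]\label{lem:avg}
Let $\rho\le1$ be an $a$-good pseudometric, where $2\le a\le\log M$. Then $d=\Avg_L\rho$ is $\Oh(a)$-good, and its labelings can be chosen $L$-covariant.
\end{lemma}
\begin{proof}
Fix $\eps$ and $\lambda$, and write $w=w_L$. Let $\mu=\lambda^5$, $G=\mu^a$, and $J=\lceil\log(2/\eps)\rceil\le\lambda$. For $j\in[1\dd J]$, define
\[\eps_j=2^{-j}\ge\eps/4\qquad\text{and}\qquad p_j=\frac{\eps}{\lambda^2\eps_j}\in[4^{-\lambda},1].\]
Because $a\le\lambda$, we have $\log(MG/\eps_j)\le\mu$. Hence $\rho$ has an $(\eps_j,\mu)$-labeling $\phi_j$ with radius $\eps_j/G$, and an $(\eps_j/G,\mu)$-labeling $\psi_j$ with radius $\eps_j/G^2$. Both have cost $G^{3/2}/\sqrt{\eps_j}$.

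\paragraph*{A Smooth Test}
Let $z=\ip{\phi_j(A,B)}{\phi_j(B,B)}$. A Hadamard test outputs $1$ with probability $(1-z)/2$. Mixing it equally with a fair coin gives a coin with bias $(2-z)/4\in[1/4,3/4]$. Toss this coin $200\lambda$ times, and accept if at least a third of the outcomes are $1$. The acceptance probability $g_j(A,B)$ has three properties.
\begin{enumerate}
\item[(G1)] If $\rho(A,B)\ge\eps_j$, then $g_j(A,B)\ge1/2$.
\item[(G2)] If $\rho(A,B)\le\eps_j/G$, then $g_j(A,B)\le4^{-\lambda}\le p_j$.
\item[(G3)] If $\rho(A,A'),\rho(B,B')\le\eps_j/G$, then $g_j(A',B')=(1\pm\Oh(\lambda^{-4}))\,g_j(A,B)$.
\end{enumerate}
The bias is at least $3/8$ in (G1), by separation, and at most $0.26$ in (G2), by stability. Both claims thus follow from Hoeffding's inequality. In (G3), stability changes $z$ by at most $2/\mu$. The probability of each sequence of outcomes therefore changes by a factor between $(1-2/\mu)^{200\lambda}$ and $(1+2/\mu)^{200\lambda}$.

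\paragraph*{The Label}
For a vector $v$, let $\sat(v)=(1\oplus v)/\sqrt{1+\|v\|^2}$. The inequality $\bigl\|\frac x{\|x\|}-\frac y{\|y\|}\bigr\|\le\frac{2\|x-y\|}{\|x\|}$ gives
\begin{equation}\label{eq:sat}
\|\sat(v)-\sat(v')\|\le2\|v-v'\|\big/\sqrt{1+\|v\|^2}.
\end{equation}
Define
\[v_j(A,B)=\sum_{i\in\ZZ_M}\sqrt{\frac{w(i)}{p_j}}\;g_j(T^iA,T^iB)\,\ket i\,\psi_j(T^iA,T^iB),\qquad V^*(A,B)=\bigotimes_{j=1}^J\sat(v_j(A,B))^{\otimes3}.\]
Our circuit prepares $V^*$ within $\Oh(\lambda^{-3})$. We verify the three properties for $V^*$ with enough slack to absorb this error.

\paragraph*{Stability}
Suppose that $d(A,A'),d(B,B')\le\delta\coloneqq\eps/(G^2\lambda^{10})$. Call $i$ \emph{bad} if $\rho(T^iA,T^iA')$ or $\rho(T^iB,T^iB')$ exceeds $\eps_j/G^2$. By Markov's inequality, the bad indices have total weight at most $2\delta G^2/\eps_j=2p_j\lambda^{-8}$. Their part of $v_j(A,B)-v_j(A',B')$ thus has norm $\Oh(\lambda^{-4})$. By (G3) and stability of $\psi_j$, every other summand of $v_j(A,B)$ changes by an $\Oh(\lambda^{-4})$ fraction of its norm. The summands are orthogonal, so
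\[\|v_j(A,B)-v_j(A',B')\|=\Oh(\lambda^{-4})\,(1+\|v_j(A,B)\|).\]
By \eqref{eq:sat}, each of the $3J$ factors of $V^*$ moves by $\Oh(\lambda^{-4})$, and $V^*$ moves by $\Oh(\lambda^{-3})$.

\paragraph*{Covariance}
In each factor of $V^*$, let $P$ fix the scalar summand and replace $\ket i$ by $\ket{i-1}$ in the other. The vector $v_j(T^sA,T^sB)$ is obtained from $P^sv_j(A,B)$ by multiplying the summand that contains $\ket{i-s}$ by $\sqrt{w(i-s)/w(i)}$. For $|s|\le L/\lambda^3$, this factor is $1\pm\Oh(\lambda^{-3})$. By \eqref{eq:sat}, the total error is $\Oh(\lambda^{-2})$.

\paragraph*{Separation}
Suppose that $d(A,B)\ge\eps$, and let $F_j=\{i:\rho(T^iA,T^iB)\ge\eps_j\}$. Every $x\in[0,1]$ satisfies $x\le\eps/2+\sum_j2\eps_j\mathbf 1[x\ge\eps_j]$. Hence $\sum_j2\eps_jw(F_j)\ge\eps/2$, and some $j$ has $w(F_j)\ge\eps/(4\lambda\eps_j)=\lambda p_j/4$. For this $j$, let $v=v_j(A,B)$ and $v'=v_j(B,C)$. By (G1), we have $\|v\|^2\ge\lambda/16$.

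By separation of $\psi_j$ and the Cauchy--Schwarz inequality, the indices $i$ with $\rho(T^iA,T^iB)\ge\eps_j/G$ contribute at most $\|v\|\|v'\|/2$ to $|\ip v{v'}|$. By (G2), the remaining part of $v$ has norm at most $1$, so it contributes at most $\|v'\|$. Therefore,
\[|\ip{\sat(v)}{\sat(v')}|\le\frac{1+\|v'\|+\|v\|\|v'\|/2}{\|v\|\sqrt{1+\|v'\|^2}}\le\frac{\sqrt2}{\|v\|}+\frac12\le\frac34,\]
and $|\ip{V^*(A,B)}{V^*(B,C)}|\le(3/4)^3<0.43$.

\paragraph*{Cost}
The state $\sum_i\sqrt{w(i)}\ket i$ takes $\Oh(\log M)$ gates: conditioned on the top bit of $i\in[0\dd M)$, the weights are geometric, so it is a product state. Next, run the test for $(T^iA,T^iB)$ without measuring, copy its answer to a fresh qubit, and run the test backwards. The component in which this qubit says ``accept'' and the workspace is zero has amplitude exactly $g_j(T^iA,T^iB)$.

Combining these steps with $\psi_j$ and a branch for the scalar summand, we prepare a state whose marked component is $\sqrt{p_j/2}\,(1\oplus v_j(A,B))$. This has cost $\poly(\lambda)\,G^{3/2}/\sqrt{\eps_j}$, and the component has norm at least $\sqrt{p_j/2}$. Lemma~\ref{lem:normalize} thus prepares $\sat(v_j(A,B))$ within $\lambda^{-4}$ at cost
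\[\poly(\lambda)\,G^{3/2}\big/\sqrt{p_j\eps_j}=\lambda^{\Oh(a)}/\sqrt\eps.\]
There are $3J\le3\lambda$ factors, and the radius is $\delta=\eps\lambda^{-\Oh(a)}$.
\end{proof}

\section{The Shifting Step}\label{sec:shift}

This section is devoted to the following lemma.

\begin{lemma}[Shifting step]\label{lem:shift}
Let $d=\Avg_L\rho$ satisfy $d(A,TA)\le b/L$ for all $A\in\Omega$. Suppose that $d$ is $a$-good with $L$-covariant labelings, where $2\le a\le\log M$. Then $\rho'=\Sh_Ld$ is $\Oh(a)$-good.
\end{lemma}

\subsection{Parameters and a Cyclic Action}

Fix $\eps\in(0,1]$ and an integer $\lambda\ge\log(M/\eps)$. Define
\[\mu=\lambda^{40},\qquad G=\mu^a,\qquad\sigma=\frac\eps{12G},\qquad\tau=\frac\sigma G,\qquad\delta=\frac\tau{\mu^7}.\]
We will construct an $(\eps,\lambda)$-labeling for $\rho'$ with radius $\delta=\eps\lambda^{-\Oh(a)}$. Since $\log(M/\sigma)\le\mu$, the pseudometric $d$ has two $L$-covariant labelings of cost $\lambda^{\Oh(a)}/\sqrt\eps$:
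\[\text{an $(\eps/2,\mu)$-labeling $V$ with radius $6\sigma$,}\qquad\text{a $(\sigma,\mu)$-labeling $W$ with radius $\tau$.}\]

If $\eps L<\mu^4$, then $V$ itself is the required labeling. Separation holds because $d\ge\rho'$. Stability holds because $\delta L<1$ forces $s=0$ in Lemma~\ref{lem:basic}(c), and $2\delta\le6\sigma$. We henceforth assume $\eps L\ge\mu^4$ and set
\[q=\max\Bigl(1,\Bigl\lfloor\frac{\tau L}{4b}\Bigr\rfloor\Bigr),\qquad S=\Bigl\lfloor\frac{\eps L}{\mu^4q}\Bigr\rfloor,\qquad N=\text{the power of two in }[\mu^3S\dd2\mu^3S).\]
Since $\tau\le\eps/\mu^4$, we have $q\le\eps L/\mu^4$. Thus $S\ge1$ and $S\ge\eps L/(2\mu^4q)$. Moreover, $q\ge\tau L/(8b)$ and $S\le M$, so
\begin{equation}\label{eq:N}
N\le b\lambda^{\Oh(a)}\qquad\text{and}\qquad\log N\le2\lambda.
\end{equation}
For an integer $x$, write $A^x\coloneqq T^{xq}A$. As $Nq\le2L/\mu$, Lemma~\ref{lem:basic}(a) gives
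\begin{equation}\label{eq:lip}
d(A^x,B^x)\le\tfrac32d(A,B)\qquad\text{for }|x|\le N.
\end{equation}

We say that $A'$ is a \emph{$u$-perturbation} of $A$ if $|u|\le S/\mu^2$ and $d(A^u,A')\le\tau/2$.

\begin{claim}\label{clm:perturb}
If $\rho'(A,A')\le\delta$, then $A'$ is a $u$-perturbation of $A$ for some integer $u$.
\end{claim}
\begin{proof}
Take $s$ from Lemma~\ref{lem:basic}(c), and let $u$ be $s/q$ rounded towards zero. Then $|u|\le\delta L/q\le S/\mu^2$. Furthermore, $d(A^u,A')\le(q-1)b/L+2\delta\le\tau/4+\tau/4$.
\end{proof}

The permutation $P$ associated with $V$ may have order $M$, which is too large for Section~\ref{sec:cyclic}. We approximate $P^q$ by a permutation of period $N$, in the manner of Rokhlin's lemma. Append to $V$ a register in the uniform superposition $e$ over $[0\dd N)$, and define
\[U=P^q\otimes\sum_{o=0}^{N-2}\ket{o+1}\bra o\;+\;P^{-(N-1)q}\otimes\ket0\bra{N-1}.\]
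Then $U^N=I$. For $x\ge0$ and $o<N-x$, we have $U^x(\psi\otimes\ket o)=P^{xq}\psi\otimes\ket{o+x}$. Hence every unit vector $\psi$ satisfies $\|U^x(\psi\otimes e)-P^{xq}\psi\otimes e\|\le2\sqrt{|x|/N}$. The same bound for negative $x$ follows by applying this one to $-x$ and $P^{xq}\psi$.

We treat $W$ in the same way, keep the names $V$ and $W$ for the extended labelings, and denote both permutations by $U$. Since $\mu Sq\le L/\mu^3$ and $\mu S/N\le\mu^{-2}$, covariance yields
\begin{equation}\label{eq:cov}
\|V(A^x,B^x)-U^xV(A,B)\|\le\tfrac3\mu\quad\text{and}\quad\|W(A^x,B^x)-U^xW(A,B)\|\le\tfrac3\mu\qquad\text{for }|x|\le\mu S.
\end{equation}
Below, $U$ acts separately on each summand of a direct sum. It acts trivially on scalar summands and on all further registers unless stated otherwise. A use of $U$ always takes $\poly(\lambda)$ gates.

\subsection{Frames}

Let $\eta=\lambda^{-32}$ and $\gamma=\lambda^{-6}$. Call a circuit \emph{light} if it consists of $\poly(\lambda)$ uses of $V$ and $W$ (on shifts of its input strings) and $\poly(N\lambda)$ further gates.

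\begin{lemma}[Frames]\label{lem:frame}
There is a light circuit that, given an oracle for $A\in\Omega$, prepares a state $\Theta(A)$ such that the following hold for all $A,A',B\in\Omega$ and $x\in\ZZ_N$.
\begin{enumerate}
\item[(F1)] If $A'$ is a $u$-perturbation of $A$, then $\|\Theta(A')-U^u\Theta(A)\|\le\eta$.
\item[(F2)] If $\|\Theta(A)-U^x\Theta(B)\|\le\gamma$, then $|x|<S$.
\item[(F3)] If $\|\Theta(A)-U^x\Theta(A)\|\le\gamma$, then $d(A,A^x)<3\sigma$.
\end{enumerate}
\end{lemma}

We first describe the random process behind the frame. Fix $A$. For $x,y\in\ZZ_N$, let
\[W_y=W(A,A^y)\qquad\text{and}\qquad D_y(x)=\|W_y-U^xW_y\|.\]
Let $r=\lambda^2$ and $\beta=\lambda^3$. We draw $y_1,\ldots,y_r\in\ZZ_N$ one after another. Given $y_1,\ldots,y_{j-1}$, the value $y_j$ is drawn from the distribution
\[\pi_j(x)\propto e^{-E_j(x)},\qquad\text{where}\quad E_j(x)=\frac{|x|}S+\beta\sum_{i<j}D_{y_i}(x).\]
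Each $D_y$ is even and subadditive on $\ZZ_N$ and vanishes at $0$, so the same holds for each $E_j$. Let $\pi_A(\mathbf y)$ be the probability of the sequence $\mathbf y=(y_1,\ldots,y_r)$.

\begin{claim}\label{clm:expose}
If $|x|<S$ and $d(A,A^x)\ge3\sigma$, then $\sum_{j=1}^rD_{y_j}(x)>1/\beta$ with probability at least $1/2$.
\end{claim}
\begin{proof}
Call $y\in\ZZ_N$ a \emph{witness} if $|y|\le\mu S$ and $d(A,A^y)\ge\sigma$, and let $R$ be the set of witnesses. For $y\in R$, separation gives $\|W(A,A^y)-W(A^y,A^{2y})\|\ge1$. By \eqref{eq:cov},
\begin{equation}\label{eq:self}
D_y(y)\ge1-3/\mu>1/2\qquad\text{for every }y\in R.
\end{equation}
We bound the expected number of indices $j$ with $y_j\in R$ from both sides.

\emph{Upper bound.} The normalizing sum of $\pi_j$ is at least $e^{-E_j(0)}=1$. By \eqref{eq:N},
\begin{equation}\label{eq:typical}
\pi_j\bigl(\{y:E_j(y)>3\lambda\}\bigr)\le Ne^{-3\lambda}\le e^{-\lambda}.
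\end{equation}
So, with probability at least $1-re^{-\lambda}$, we have $E_j(y_j)\le3\lambda$ for all $j$. In that case, $D_{y_i}(y_j)\le3\lambda/\beta$ for all $i<j$.

Suppose that this happens and that $1+\log N$ indices $j$ have $y_j\in R$. We use the standard pigeonhole argument for dissociated sets (see~\cite{TV06}): two distinct subsets of these indices give the same sum in $\ZZ_N$. Let $i$ be the smallest index in their symmetric difference. Then $y_i$ is a signed sum of at most $\log N\le2\lambda$ values $y_j$ with $j>i$. Subadditivity gives $D_{y_i}(y_i)\le6\lambda^2/\beta<1/2$, contradicting~\eqref{eq:self}. Hence the expected number of indices with $y_j\in R$ is at most $2\lambda+r^2e^{-\lambda}\le3\lambda$.

\emph{Lower bound.} Let $\mathcal E$ be the event that $\sum_{j=1}^rD_{y_j}(x)\le1/\beta$. Fix $j$, and condition on any $y_1,\ldots,y_{j-1}$ with $\sum_{i<j}D_{y_i}(x)\le1/\beta$. Then $E_j(x)\le2$, so $\pi_j(y)\le e^2\pi_j(y+x)$ for all $y$.

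If $|y|\le3\lambda S$, then \eqref{eq:lip} gives
\[d(A,A^y)+d(A,A^{y+x})\ge d(A^y,A^{y+x})\ge\tfrac23d(A,A^x)\ge2\sigma,\]
so $y\in R$ or $y+x\in R$. By \eqref{eq:typical}, such values $y$ have total probability at least $1/2$. Therefore $(1+e^2)\pi_j(R)\ge1/2$, and $\pi_j(R)\ge1/20$. The event on which we conditioned contains $\mathcal E$, so $\Pr[y_j\in R]\ge\Pr[\mathcal E]/20$ for every $j$.

The two bounds give $r\,\Pr[\mathcal E]/20\le3\lambda$, that is, $\Pr[\mathcal E]\le60/\lambda\le1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
Let $\chi$ be the uniform superposition over $[0\dd S)\subseteq\ZZ_N$, in a register on which $U$ acts by adding $1$. Then $\|\chi-U^x\chi\|^2=2\min(1,|x|/S)$. Define the unit vector
\[\Theta^*(A)=\frac1{\sqrt2}\Bigl(\chi\;\oplus\;\sum_{\mathbf y}\sum_{j=1}^r\sqrt{\frac{\pi_A(\mathbf y)}r}\;\ket{\mathbf y,j}\,W_{y_j}\Bigr).\]
We use the following observation twice: if every value of $E_j$ changes by at most $\zeta$, then every probability $\pi_j(x)$ changes by a factor between $e^{-2\zeta}$ and $e^{2\zeta}$.

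\paragraph*{Preparation}
We generate the registers $y_1,\ldots,y_r$ in order. Controlled on $y_1,\ldots,y_{j-1}$, use Lemma~\ref{lem:allshifts} to estimate $D_{y_i}(x)$ up to $1/\mu$ for all $i<j$ and all $x$, with total failure probability at most $\mu^{-2}$. The estimates determine $E_j$ up to $r\beta/\mu$. From them, we prepare $\sum_x\sqrt{\pi_j(x)}\ket x$ within $\Oh(r\beta/\mu)$, and Lemma~\ref{lem:uncompute} removes the estimates. This error bound holds for each value of the control registers, hence also for their superpositions.

After $r$ such steps, we prepare a uniform superposition over $j$ and then $W_{y_j}$. The circuit is light, and its output $\Theta(A)$ is within $\Oh(r^2\beta/\mu)=\Oh(\lambda^{-33})$ of $\Theta^*(A)$.

\paragraph*{Proof of (F1)}
For every $y\in\ZZ_N$, inequality \eqref{eq:lip} gives $d(A^{u+y},(A')^y)\le\tau$. By stability of $W$ and \eqref{eq:cov},
\[\|W(A',(A')^y)-U^uW(A,A^y)\|\le4/\mu.\]
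Since $U^u$ commutes with $U^x$, replacing $A$ by $A'$ changes each $D_y(x)$ by at most $8/\mu$. Consequently, $\pi_{A'}(\mathbf y)=e^{\pm16r^2\beta/\mu}\pi_A(\mathbf y)$ for every $\mathbf y$. Also, $\|\chi-U^u\chi\|\le\sqrt2/\mu$. Together, these bounds give $\|\Theta^*(A')-U^u\Theta^*(A)\|=\Oh(\lambda^{-33})$, which implies (F1).

\paragraph*{Proof of (F2) and (F3)}
If $|x|\ge S$, then the first summands alone give $\|\Theta^*(A)-U^x\Theta^*(B)\|\ge1$. This proves (F2). For (F3), we may thus assume $|x|<S$. If $d(A,A^x)\ge3\sigma$, then Claim~\ref{clm:expose} and the Cauchy--Schwarz inequality give
\[\|\Theta^*(A)-U^x\Theta^*(A)\|^2\ge\frac12\,\Exp\Bigl[\frac1r\sum_{j=1}^rD_{y_j}(x)^2\Bigr]\ge\frac1{4(r\beta)^2}.\]
Hence $\|\Theta(A)-U^x\Theta(A)\|\ge\lambda^{-5}/2-\Oh(\lambda^{-33})>\gamma$.
\end{proof}

\subsection{Aligning the Two Strings}

The next lemma produces a labeling for $\rho'$, except that its states are compared up to powers of $U$.

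\begin{lemma}\label{lem:align}
There is a light circuit that, given oracles for $A,B\in\Omega$, prepares a state $\Psi(A,B)$ with the following properties.
\begin{enumerate}
\item[(a)] If $\rho'(A,A'),\rho'(B,B')\le\delta$, then $\dist(\Psi(A,B),\Psi(A',B'))\le\lambda^{-25}$.
\item[(b)] If $\rho'(A,B)\ge\eps$, then $\dist(\Psi(A,B),\Psi(B,C))\ge\lambda^{-7}$ for every $C\in\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in\ZZ_N$, let $\Delta_{AB}(x)=\|\Theta(A)-U^x\Theta(B)\|$. We first show that all shifts that align the frames are interchangeable:
\begin{equation}\label{eq:equiv}
\text{if }\Delta_{AB}(x),\Delta_{AB}(y)\le\gamma/2,\text{ then }\|V(A,B^x)-V(A,B^y)\|\le1/\mu.
\end{equation}
Indeed, $|x|,|y|<S$ by (F2), and $\|\Theta(B)-U^{x-y}\Theta(B)\|\le\gamma$ by the triangle inequality. Thus $d(B,B^{x-y})<3\sigma$ by (F3), and $d(B^y,B^x)\le6\sigma$ by \eqref{eq:lip}. Stability of $V$ gives \eqref{eq:equiv}.

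Let $x_{AB}$ minimize $\Delta_{AB}$, and let $\theta_{AB}=\frac\pi2\min(1,4\Delta_{AB}(x_{AB})/\gamma)$. Define the unit vector
\[\Psi^*(A,B)=\frac1{\sqrt2}\Bigl(\Theta(A)\;\oplus\;\cos\theta_{AB}\cdot V(A,B^{x_{AB}})\;\oplus\;\sin\theta_{AB}\Bigr).\]
The middle summand vanishes unless $\Delta_{AB}(x_{AB})<\gamma/4$. We compare middle summands using the following inequality, valid for unit vectors $v,v'$ and $\theta\in[0,\pi/2]$:
\begin{equation}\label{eq:cos}
\|\cos\theta\cdot v-\cos\theta'\cdot v'\|\le|\theta-\theta'|+\cos\theta\cdot\|v-v'\|.
\end{equation}

\paragraph*{Preparation}
Use Lemma~\ref{lem:allshifts} to estimate all values of $\Delta_{AB}$ up to $1/\mu$. Compute $\tilde x$ and $\tilde\theta$ from the estimates in the same way as $x_{AB}$ and $\theta_{AB}$, and prepare the vector above with these values. If the estimates are correct, then $|\tilde\theta-\theta_{AB}|=\Oh(1/(\gamma\mu))$. If also $\cos\theta_{AB}>0$, then $\Delta_{AB}(\tilde x)\le\gamma/4+2/\mu\le\gamma/2$, so \eqref{eq:equiv} applies to $\tilde x$ and $x_{AB}$. By \eqref{eq:cos} and Lemma~\ref{lem:uncompute}, we obtain a light circuit whose output $\Psi(A,B)$ is within $\Oh(1/(\gamma\mu))=\Oh(\lambda^{-34})$ of $\Psi^*(A,B)$.

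\paragraph*{Proof of (a)}
By Claim~\ref{clm:perturb}, there are $u$ and $v$ such that $A'$ is a $u$-perturbation of $A$ and $B'$ is a $v$-perturbation of $B$. By (F1),
\[|\Delta_{A'B'}(x+u-v)-\Delta_{AB}(x)|\le2\eta\qquad\text{for all }x\in\ZZ_N.\]
Hence $|\theta_{A'B'}-\theta_{AB}|=\Oh(\eta/\gamma)$.

Suppose that $\cos\theta_{AB}>0$. Let $x=x_{AB}$ and $y=x+u-v$. Then $|y|<2S$ by (F2), and $\Delta_{A'B'}(x_{A'B'})\le\Delta_{A'B'}(y)\le\gamma/2$. Consider the four vectors
\[V(A',(B')^{x_{A'B'}}),\qquad V(A',(B')^y),\qquad V(A^u,B^{x+u}),\qquad U^uV(A,B^x).\]
The first two are within $1/\mu$ by \eqref{eq:equiv}. The middle two are within $1/\mu$ by stability of $V$, because $B^{x+u}=(B^v)^y$ and \eqref{eq:lip} gives $d((B^v)^y,(B')^y)\le\tau$. The last two are within $3/\mu$ by \eqref{eq:cov}.

Combining this with (F1) and \eqref{eq:cos}, we obtain $\|\Psi^*(A',B')-U^u\Psi^*(A,B)\|=\Oh(\eta/\gamma)=\Oh(\lambda^{-26})$, whether or not $\cos\theta_{AB}>0$. This implies (a).

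\paragraph*{Proof of (b)}
Suppose that $\|\Psi^*(A,B)-U^x\Psi^*(B,C)\|\le\gamma/100$ for some $x\in\ZZ_N$. The first summands give $\Delta_{AB}(x)\le\gamma/50$. Hence $|x|<S$ by (F2), and $\cos\theta_{AB}\ge\cos(\pi/25)>0.99$. By \eqref{eq:equiv}, the vector $V(A,B^{x_{AB}})$ is within $1/\mu$ of $V(A,B^x)$. By \eqref{eq:cov}, the vector $U^xV(B,C^{x_{BC}})$ is within $3/\mu$ of $V(B^x,C')$, where $C'=C^{x_{BC}+x}$.

Lemma~\ref{lem:basic}(b) gives $d(A,B^x)\ge\eps-Sq/L\ge\eps/2$. By separation, $|\ip{V(A,B^x)}{V(B^x,C')}|\le1/2$. So $V(A,B^x)$ is at distance at least $\sqrt3/2$ from every multiple of $V(B^x,C')$. The middle summands therefore give
\[\|\Psi^*(A,B)-U^x\Psi^*(B,C)\|\ge\frac1{\sqrt2}\Bigl(0.99\cdot\frac{\sqrt3}2-\frac4\mu\Bigr)>\frac12,\]
a contradiction. Thus $\dist(\Psi^*(A,B),\Psi^*(B,C))>\gamma/100$, which implies (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
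Let $t=\lambda^{16}$, and let $\phi(A,B)$ be the output of the circuit that prepares $\Sym_t\Psi(A,B)$ within $\lambda^{-2}$ according to Lemma~\ref{lem:sym}(c).

If $\rho'(A,A'),\rho'(B,B')\le\delta$, then Lemmas~\ref{lem:align}(a) and~\ref{lem:sym}(b) give
\[\|\phi(A,B)-\phi(A',B')\|\le\lambda^{-9/2}+2\lambda^{-2}\le1/\lambda.\]
If $\rho'(A,B)\ge\eps$, then Lemmas~\ref{lem:align}(b) and~\ref{lem:sym}(a), together with \eqref{eq:N}, give
\[|\ip{\phi(A,B)}{\phi(B,C)}|\le4^\lambda e^{-\lambda^2/8}+2\lambda^{-2}\le1/2.\]

The circuit is light. Its $\poly(\lambda)$ uses of $V$ and $W$ have total cost $\lambda^{\Oh(a)}/\sqrt\eps$. It has at most $(N\lambda)^{c_1}$ further gates, where $c_1$ is an absolute constant that does not depend on $c_0$. By \eqref{eq:N}, this is at most $b^{c_1}\lambda^{\Oh(a)}$. We fix $c_0=c_1$, so the whole circuit has cost $\lambda^{\Oh(a)}/\sqrt\eps$.
\end{proof}

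\section{The Algorithm}\label{sec:main}

All our upper bounds follow from one trade-off.

\begin{theorem}\label{thm:tradeoff}
There is a constant $C$ with the following property. Let $H\ge1$ be an integer with $C^H\le\log n$, and let $\Lambda=(\log n)^{C^H}$. If $K\ge kn^{1/H}\Lambda$, then Problem~\ref{pr:gap} can be solved with probability at least $2/3$ by a quantum algorithm that makes at most $\Lambda\sqrt{n/K}$ queries and runs in time $n^{C/H}\Lambda\sqrt{n/K}$.
\end{theorem}
\begin{proof}
We take $C$ sufficiently large. Since $n\ge2^C$, this also makes $M$ as large as assumed in Section~\ref{sec:avg}.

The pseudometric $\rho_0$ is $2$-good, with the label $\phi(A,B)=\ket{A[0]}$. Apply Lemmas~\ref{lem:avg} and~\ref{lem:shift} alternately; the hypothesis on $d_h(A,TA)$ is \eqref{eq:step}. It follows that $\rho_H$ is $a$-good for $a=2C_0^H$, where $C_0$ is an absolute constant. All exponents along the way are at most $C^H\le\log M$, as the two lemmas require.

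Append a common suffix to $X$ and $Y$ to obtain $A,B\in\Omega$ with $\ED(A,B)=\ED(X,Y)$. Let $\eps=K/(16^HM)$ and $\lambda=3\log M\ge\log(M/\eps)$. Let $\phi$ be an $(\eps,\lambda)$-labeling for $\rho_H$ with radius $\eps\lambda^{-a}$ and cost $\lambda^a/\sqrt\eps$. By the choice of $C$, the ratio $\Lambda/(H16^H\lambda^a)$ exceeds any prescribed constant.

If $\ED(X,Y)>K$, then Lemma~\ref{lem:distortion} gives $\rho_H(A,B)\ge\eps$. By separation, $\ip{\phi(A,B)}{\phi(B,B)}\le1/2$. If $\ED(X,Y)\le k$, then the same lemma gives
\[\rho_H(A,B)=\Oh(Hbk/M)=\Oh\bigl(H16^H\eps/\Lambda\bigr)\le\eps\lambda^{-a}.\]
By stability, $\ip{\phi(A,B)}{\phi(B,B)}\ge1-1/\lambda$. A constant number of Hadamard tests distinguishes the two cases. They make $\Oh(4^H\lambda^a\sqrt{n/K})\le\Lambda\sqrt{n/K}$ queries. The time bound is larger by a factor of $\Oh(b^{c_0})=\Oh(n^{c_0/H})$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:query} and~\ref{thm:time}]
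We may assume that $n$ is sufficiently large. For Theorem~\ref{thm:query}, take $H=\lceil2/\alpha\rceil$. Then $\Lambda=\polylog n$ and $n^{1/H}\Lambda\le n^\alpha$. For Theorem~\ref{thm:time}, take $H=\lfloor\frac12\log_C\log n\rfloor$. Then $\Lambda\le2^{\sqrt{\log n}\,\log\log n}$, and we can set $g(n)=n^{C/H}\Lambda=n^{\Oh(1/\log\log n)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
Let $K$ run through the powers of two below $n$ in decreasing order. For each $K$, apply Theorem~\ref{thm:time} with $k=\lfloor K/g(n)\rfloor$, taking the majority of $\Oh(\log n)$ repetitions. Output $K$ at the first \No{} answer.

With high probability, all answers are valid. Then $K/g(n)<D\le2K$ when we stop, and the time spent is $n^{o(1)}\sqrt{n/K}$. If all answers are \Yes{}, then $D\le1$, and a Grover search for a mismatch determines $D$ in time $\Ot(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kc}]
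The lower bound is Fact~\ref{fct:lb}. If $K\ge k\cdot g(n)$, apply Theorem~\ref{thm:time}. Otherwise, $K^{1-1/c}\le K/k<g(n)$, so $K=n^{o(1)}$. Run the exact algorithm of~\cite{GJKT24} for the $\Ot(\sqrt{nk}+k^2)=n^{1/2+o(1)}$ steps that it needs when $\ED(X,Y)\le k$. Answer \Yes{} if and only if it reports a distance of at most $k$ within this time.
\end{proof}

\section{Lower Bound}\label{sec:lb}

For completeness, we include the standard reduction from unstructured search.

\begin{proof}[Proof of Fact~\ref{fct:lb}]
Let $m=\lfloor n/(K+1)\rfloor\ge n/(4K)$. Given $z\in\{0,1\}^m$, let $X=0^n$, and obtain $Y$ by repeating each bit of $z$ exactly $K+1$ times and padding with zeros. If $z=0^m$, then $\ED(X,Y)=0$. Otherwise, $Y$ contains more than $K$ ones, so $\ED(X,Y)>K$. A query to $Y$ takes one query to $z$, and deciding whether $z=0^m$ requires $\Omega(\sqrt m)$ quantum queries~\cite{BBBV97}.
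\end{proof}

\end{document}
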